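\documentclass[12pt,leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{On the weak closure of globally dissipative Euler flows}
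\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension $d\geq2$, which subsolutions of the incompressible Euler equations with local energy inequality are weak limits of solutions. For $3<q<\infty$ a subsolution is the limit of an $L^q$-bounded sequence of globally dissipative solutions with the same initial data if and only if its energy density lies in $L^{q/2}$ and its turbulent energy flux obeys an explicit bound in terms of the Reynolds stress. Neither continuity nor strictness is assumed. For $q=\infty$ the same holds with strongly converging initial data. For continuous strict subsolutions the initial data, the pressure and the dissipation measure can all be kept, for every $3\leq q\leq\infty$. This gives the sharp form of a criterion of Gebhard and Kolumb\'an. We also compute the convex hull of the bounded constraint set exactly.
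\end{abstract}

\section{Introduction}

This article is concerned with the Euler equations
\begin{equation}\label{eq:euler}
\partial_tv+\divv(v\otimes v)+\nabla p=0,\qquad \divv v=0,\qquad v(\cdot,0)=v_0
\end{equation}
on $Q:=\T^d\times(0,T)$, where $\T^d=\R^d/\mathbb{Z}^d$, $d\geq2$ and $0<T<\infty$. A weak solution $v\in L^3(Q)$ is called globally dissipative if it satisfies the local energy inequality
\begin{equation}\label{eq:lei}
\partial_t\frac{|v|^2}{2}+\divv\Big(\Big(\frac{|v|^2}{2}+p\Big)v\Big)\leq0.
\end{equation}
This condition was proposed by Duchon and Robert \cite{DR}. De Lellis and Sz\'ekelyhidi \cite{DS09,DS10} showed by convex integration that it does not imply uniqueness. More regular examples are due to Isett \cite{Isett}, De Lellis and Kwon \cite{DK}, and Giri, Kwon and Novack \cite{GKN}.

To produce such flows from a given datum, or with a given coarse-grained behaviour, one needs to know the relaxation of \eqref{eq:euler}, \eqref{eq:lei}. For $d=2$, Gebhard and Kolumb\'an \cite{GK} computed the convex hull of the unbounded constraint set. Their main theorem is a sufficient condition under which a continuous strict subsolution gives rise to bounded solutions. The approach was carried over to compressible flows by Markfelder \cite{Mark}, and to inhomogeneous flows in dimensions two and three in \cite{GKRT}, where an improvement for the homogeneous case is also noted. These works rely on a subset of the bounded convex hull. A general framework for constructions of this kind is given in \cite{BMT}.

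More is known when only the total energy is controlled. Sz\'ekelyhidi and Wiedemann \cite{SW} proved that admissible measure-valued solutions are generated by admissible weak solutions with converging initial data. Recently Demmel and Wiedemann \cite{DW} constructed an admissible weak solution for every $L^2$ datum, leaving open whether \eqref{eq:lei} can be achieved.

Here we give a necessary and sufficient condition for the problem with \eqref{eq:lei}. The results are stated and discussed in the next subsections. Section \ref{sec:ci} contains the convex hull and the convex integration. Section \ref{sec:char} proves necessity and removes the continuity and strictness assumptions.

\subsection{Solutions and subsolutions}

Let $Z:=\R^d\times\R^d\times\mathcal{S}^{d\times d}$, where $\mathcal{S}^{d\times d}$ is the space of symmetric matrices. To $z=(v,m,U)\in Z$ and $p\in\R$ we associate the energy density, the Reynolds stress and the turbulent energy flux,
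\[
e:=\tfrac12\tr U,\qquad R:=U-v\otimes v,\qquad f:=m-(e+p)v.
\]
For a symmetric matrix $A$ and a unit vector $\eta$ we write $A_\eta:=\eta\cdot A\eta$.

\begin{definition}\label{def:sub}
Let $v_0\in L^2(\T^d;\R^d)$ be divergence-free. A \emph{subsolution} with datum $v_0$ is a pair $(z,p)$ with $v\in L^3(Q)$, $m\in L^1(Q)$, $U,p\in L^{3/2}(Q)$, $\int_{\T^d}p\,dx=0$ and $R\geq0$ a.e., such that
\begin{equation}\label{eq:linear}
\partial_tv+\divv U+\nabla p=0,\qquad\divv v=0,\qquad\partial_te+\divv m=\mu
\end{equation}
for some \emph{dissipation measure} $\mu\leq0$. The equations are tested against $\cC_c^\infty(\T^d\times[0,T))$, with initial values $v_0$ for $v$ and $\frac12|v_0|^2$ for $e$. If $R=0$ and $f=0$ a.e., then $v$ is a \emph{globally dissipative solution}.
\end{definition}

We will use the following standard facts. The pressure is $p=\cT U$, where $\cT:=(-\Delta)^{-1}\divv\divv$. There holds $\int e(x,t)\,dx\leq\frac12\|v_0\|_2^2$ for a.e.\ $t$, and $v$ has a representative which is weakly continuous in $L^2$ with $v(0)=v_0$. We call $s\in(0,T)$ \emph{regular} if it is a Lebesgue point of $t\mapsto(v,e)(t)\in L^2\times L^1$. At such a time the weak formulation splits into one on $(0,s)$ and one on $(s,T)$, with boundary values $(v,e)(s)$.

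A sequence of globally dissipative solutions $(v_k,p_k)$ \emph{generates $z$ in $L^q$} if $(v_k)$ is bounded in $L^q(Q)$ and
\[
\Big(v_k,\ \big(\tfrac12|v_k|^2+p_k\big)v_k,\ v_k\otimes v_k\Big)\to(v,m,U)\quad\text{in }\mathcal{D}'(Q).
\]
The pressures and the dissipation measures then converge in $\mathcal{D}'(Q)$ as well.

\subsection{The flux condition}

For $3\leq q\leq\infty$ set
\[
a:=\min\Big\{\frac12,\frac{q-3}{q-2}\Big\},\qquad b:=\frac{q-3}{q-2}-a,\qquad\text{so that}\quad a+b+\frac1{q-2}=1.
\]
Thus $b=0$ for $q\leq4$, and $a=b=\frac12$ for $q=\infty$.

\begin{definition}
A subsolution is \emph{of class $q$} if $e\in L^{q/2}(Q)$ and there is $0\leq L\in L^{q-2}(Q)$ such that almost everywhere
\begin{equation}\label{eq:flux}
|f\cdot\eta|\leq L\,R_\eta^{\,a}\,(\tr R)^b\qquad\text{for all unit vectors }\eta.
\end{equation}
\end{definition}

We use the convention $0^0=1$, so every subsolution is of class $3$. For $q=\infty$ the condition reads $f\otimes f\leq L^2(\tr R)R$ with a constant $L$.

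\subsection{Statement of the theorems}

We begin with the convex integration theorem.

\begin{theorem}\label{thm:ci}
Let $3\leq q\leq\infty$ and let $(z,p)$ be a subsolution of class $q$. Assume that $z,p$ are continuous and $R>0$ on a nonempty open set $\sU\subset Q$, and that $R=0$, $f=0$ a.e.\ outside $\sU$. Then $z$ is generated in $L^q$ by globally dissipative solutions $v_k$ which have the same datum, pressure and dissipation measure as $z$, and which equal $v$ outside $\sU$. Infinitely many of them are distinct, and
\begin{align*}
\int_Q|v_k|^q&\leq C(d,q)\int_Q\big(e^{q/2}+L^{q-2}\big)&&\text{if }q<\infty,\\
\tfrac12|v_k|^2&\leq8\|L\|_\infty^2+9\|e\|_\infty&&\text{if }q=\infty.
\end{align*}
\end{theorem}

Our main result shows that \eqref{eq:flux} is necessary, and that nothing else is needed once the pressure and the dissipation may vary along the sequence. For a subsolution let
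\[
t_*:=\sup\{t\in[0,T]:R=0\text{ a.e.\ on }\T^d\times(0,t)\}.
\]

\begin{theorem}\label{thm:main}
Let $(z,p)$ be an arbitrary subsolution with datum $v_0$.
\begin{enumerate}
\item[(i)] Let $3<q<\infty$. Then $z$ is generated in $L^q$ by globally dissipative solutions with datum $v_0$ if and only if it is of class $q$.
\item[(ii)] $z$ is generated in $L^\infty$ by globally dissipative solutions whose data converge to $v_0$ in $L^2$ if and only if it is of class $\infty$.
\item[(iii)] If $f=0$ a.e.\ on $\T^d\times(0,t_*)$, in particular if $t_*=0$, then $z$ is generated in $L^3$ by globally dissipative solutions with datum $v_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
a) For $3<q<\infty$ it follows that $v_0$ has a globally dissipative solution in $L^q$ if and only if it has a subsolution of class $q$. It has infinitely many if and only if there is such a subsolution with $R\not\equiv0$.

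b) Unlike the situation in \cite{DW}, some $L^2$ data have no subsolution. Let $v_0=\sum_j\alpha_j(x_2)\mathsf{e}_1$ with smooth, disjointly supported $\alpha_j$ and $\|\alpha_j\|_3=1$. The partial sums $u_j$ are smooth steady solutions, so the relative energy estimate \cite{BDS} gives $\|v(t)-u_j\|_2\leq\exp(T\|\nabla u_j\|_\infty)\|v_0-u_j\|_2$. If $\|\alpha_j\|_2$ decays fast enough, this forces $v(t)=v_0\notin L^3$.

c) The assumption in (iii) cannot be omitted, as is shown by $v_0=0$ and $z=(0,m,0)$ with a constant $m\neq0$.

d) We do not know whether the datum can always be kept in (ii). It can be kept under the assumptions of Theorem \ref{thm:ci}, and by (i) it can always be kept if a bound in $L^q$ with any given finite $q$ suffices.
\end{remark}

\subsection{Comparison with the known criterion}

The criterion \cite[Theorem 1.4]{GK} concerns $d=2$ and bounded subsolutions as in Theorem \ref{thm:ci} with $p\in L^\infty(\sU)$. In our variables it requires
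\begin{equation}\label{eq:GK}
\varepsilon|f|<\lambda_{\min}(R)\quad\text{on }\sU
\end{equation}
for some $\varepsilon>0$. This implies \eqref{eq:flux} with $q=\infty$ and $L=1/\varepsilon$. The proof of Theorem \ref{thm:ci} does not use the normalization of $p$, so that result is contained in ours. If $r_1\leq r_2$ are the eigenvalues of $R$ and $f_1,f_2$ the corresponding components of $f$, then \eqref{eq:GK} asks for $|f_1|,|f_2|\lesssim r_1$. The sharp condition is
\[
|f_1|\lesssim\sqrt{r_1r_2},\qquad|f_2|\lesssim r_2.
\]

\subsection{Inviscid limits}

\begin{corollary}\label{cor:visc}
Let $3<q<\infty$. For a sequence $\nu\to0$ let $v_\nu$ be Navier--Stokes solutions with datum $v_0$ which satisfy the local energy inequality of \cite{CKN} up to $t=0$ and are bounded in $L^q(Q)$. Then every weak limit of $(v_\nu)$ is a weak $L^q$ limit of globally dissipative Euler solutions with datum $v_0$. In particular such a solution exists.
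\end{corollary}

No strong convergence of $v_\nu$ is assumed. The proof is given at the end of the paper.

\subsection{A vortex sheet with uniform dissipation}

One might hope that $R>0$ alone suffices for bounded solutions, provided no uniform bound along a sequence is required. This is false.

\begin{example}
Let $T=1$, $x_2\in[-\frac14,\frac34)$ and $v_0=\alpha_0(x_2)\mathsf{e}_1$, where $\alpha_0$ is the indicator function of $(0,\frac12)$. Let $\alpha(x_2,t)$ be the mean of $\alpha_0$ over $[x_2-\frac t{2d},x_2+\frac t{2d}]$ and let $\beta:=\frac1{2d}\alpha(1-\alpha)$. Put
\[
v=\alpha\mathsf{e}_1,\qquad R=\pm\beta(\mathsf{e}_1\otimes\mathsf{e}_2+\mathsf{e}_2\otimes\mathsf{e}_1)+\Big(\beta+\frac t{12d^2}\Big)\id,\qquad p=\int\beta\,dx-\beta,
\]
with the minus sign for $x_2<\frac14$. Then the momentum equation holds, and
\[
e=\frac\alpha2-\frac{\alpha(1-\alpha)}4+\frac t{24d},\qquad\int e\,dx=\frac14-\frac t{24d}.
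\]
Let $\mu$ be the constant $-\frac1{24d}$ and $m:=\mathsf{e}_2\int_{-1/4}^{x_2}(\mu-\partial_te)\,dx_2'$. This flux is periodic and continuous. It is bounded, because $\partial_te=O(1/t)$ on a set of length $O(t)$ and $\partial_te=O(1)$ elsewhere. So $(z,p)$ is a bounded continuous subsolution with $R>0$ on $Q$, and Theorem \ref{thm:ci} gives infinitely many $L^3$ solutions with datum $v_0$ and dissipation $\mu$.

However, no solution $u$ with this datum and dissipation lies in $L^\infty(0,T;L^q)$ for some $q>3$, whatever its pressure. Indeed, the energy inequality gives $u(t)\to v_0$ in $L^2$ as $t\to0$, hence in $L^3$. Since $\cT(v_0\otimes v_0)=0$, the energy flux of $u$ tends to $\frac12|v_0|^2v_0$ in $L^1$. Testing with $\psi(x)\geq0$ of integral one, supported where $v_0=0$, yields $0\leq\frac12\int\psi|u(t)|^2\,dx=\mu t+o(t)$, a contradiction.
\end{example}

\section{Convex integration with prescribed pressure and dissipation}\label{sec:ci}

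We work in the Tartar framework as set up in \cite{DS09,GK}. For $p\in\R$, $\gamma>0$ and $\xi\in\R^d$ let
\[
\zeta_p(\xi):=\big(\xi,(\tfrac12|\xi|^2+p)\xi,\xi\otimes\xi\big),\qquad K_{\gamma,p}:=\{\zeta_p(\xi):\tfrac12|\xi|^2\leq\gamma\}.
\]
A finitely supported probability measure $\nu$ on $\R^d$ \emph{represents} $(z,p)$ if $z=\int\zeta_p\,d\nu$. Equivalently, $\nu$ has mean $v$ and covariance $R$, and
\begin{equation}\label{eq:third}
f=\int\tfrac12|\xi|^2(\xi-v)\,d\nu=Rv+\tfrac12\int|\xi-v|^2(\xi-v)\,d\nu.
\end{equation}
By a \emph{perturbation in} a bounded open set $O\subset\R^{d+1}$ we mean a bounded map $\tilde z:\R^{d+1}\to Z$ which vanishes outside $O$, has integral zero, and solves
\begin{equation}\label{eq:hom}
\partial_t\tilde v+\divv\tilde U=0,\qquad\divv\tilde v=0,\qquad\partial_t\tfrac12\tr\tilde U+\divv\tilde m=0\qquad\text{in }\R^{d+1}.
\end{equation}

\subsection{Plane waves and laminates}

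Any two points $\zeta_p(\xi_1)$, $\zeta_p(\xi_2)$ are joined by a plane wave. For $d=2$ this is \cite[Lemmas 2.1 and 2.3]{GK}.

\begin{lemma}\label{lem:wave}
Let $\xi_1\neq\xi_2$, $\bar z:=\zeta_p(\xi_1)-\zeta_p(\xi_2)$, $c:=\frac12(\xi_1+\xi_2)$, and let $\eta\perp\xi_1-\xi_2$ be a unit vector. Let $\chi\in\cC_c^\infty(O)$ and let $h$ be smooth and $1$-periodic with mean zero. Then there are perturbations $\tilde z_N\in\cC_c^\infty(O;Z)$ such that $\tilde z_N-\chi\,h(N\eta\cdot(x-ct))\bar z\to0$ uniformly as $N\to\infty$.
\end{lemma}

\begin{proof}
We have $\bar v=\xi_1-\xi_2$, $\bar U=\bar v\otimes c+c\otimes\bar v$ and $\bar m=\bar Uc+(p-\frac12\xi_1\cdot\xi_2)\bar v$. Let $H$ be periodic with $H'''=h$ and set
\begin{gather*}
\phi:=N^{-3}\chi H(N\eta\cdot(x-ct)),\qquad\psi:=(\eta\cdot\nabla\phi)\bar v-(\bar v\cdot\nabla\phi)\eta,\qquad\tilde v:=\Delta\psi,\\
\tilde U:=\tilde v\otimes c+c\otimes\tilde v-(\partial_t+c\cdot\nabla)(\nabla\psi+\nabla\psi^T),\qquad\tilde m:=\tilde Uc+(p-\tfrac12\xi_1\cdot\xi_2)\tilde v.
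\end{gather*}
Since $\divv\psi=0$, we get $\divv\tilde v=0$, $\divv\tilde U=-\partial_t\tilde v$, $\frac12\tr\tilde U=c\cdot\tilde v$ and $\divv\tilde m=-c\cdot\partial_t\tilde v$. This gives \eqref{eq:hom}. All components are derivatives of $\phi$, so they have integral zero. Terms in which a derivative falls on $\chi$ are $O(1/N)$, and both $\bar v\cdot\nabla$ and $\partial_t+c\cdot\nabla$ annihilate the phase. The convergence follows.
\end{proof}

The usual lamination procedure, cf.\ \cite{Kir}, now realizes every representing measure.

\begin{lemma}\label{lem:lam}
Let $\nu=\sum_{i=1}^n\lambda_i\delta_{\xi_i}$ represent $(z,p)$ and let $\varepsilon>0$. There are a perturbation $\tilde z\in\cC_c^\infty(O;Z)$ and disjoint open sets $O_i\subset O$ with $\sum_i\big||O_i|-\lambda_i|O|\big|\leq\varepsilon|O|$, such that $z+\tilde z$ is everywhere $\varepsilon$-close to the convex hull of the points $\zeta_p(\xi_i)$, and $\varepsilon$-close to $\zeta_p(\xi_i)$ on $O_i$.
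\end{lemma}

\begin{proof}
We use induction on the number $n$ of atoms, the case $n=1$ being trivial. Let $\nu'$ arise from $\nu$ by moving the mass at $\xi_2$ to $\xi_1$, and $\nu''$ by the opposite move. Then $\nu=\theta\nu'+(1-\theta)\nu''$ with $\theta=\lambda_1/(\lambda_1+\lambda_2)$, and $\nu',\nu''$ represent $z+\lambda_2\bar z$ and $z-\lambda_1\bar z$.

In Lemma \ref{lem:wave} take $h$ with values in $[-\lambda_1,\lambda_2]$, equal to $\lambda_2$ and to $-\lambda_1$ on intervals of lengths close to $\theta$ and $1-\theta$. Take $0\leq\chi\leq1$ equal to $1$ on an open set of nearly full measure. For large $N$ the map $z+\tilde z_N$ is close to the segment $[z-\lambda_1\bar z,z+\lambda_2\bar z]$. It is close to $z+\lambda_2\bar z$ and to $z-\lambda_1\bar z$ on disjoint open sets of measures close to $\theta|O|$ and $(1-\theta)|O|$. On these sets add the perturbations given by the induction hypothesis for $\nu'$ and $\nu''$. The errors add up, and each of them can be made arbitrarily small.
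\end{proof}

\subsection{The bounded convex hull}

\begin{proposition}\label{prop:hull}
A point $z$ lies in the interior of the convex hull $K_{\gamma,p}^{co}$ if and only if
\begin{equation}\label{eq:hull}
R>0,\qquad e<\gamma,\qquad\frac12\Big|v-\frac f{\gamma-e}\Big|^2+\frac{f\cdot R^{-1}f}{\gamma-e}<e.
\end{equation}
\end{proposition}

This completes the computation begun in \cite[Section 2.4]{GK}. After lifting $\xi$ to $(\xi,|\xi|^2)$ it is a quadratic moment problem of the type studied by Sturm and Zhang \cite{SZ}, but a direct proof is short.

\begin{proof}
Write $E(\xi):=\frac12|\xi|^2$, $g:=\gamma-e$ and $\xi_0:=v-f/g$.

Let $z$ be an interior point, represented by $\nu$ with support in $\{E\leq\gamma\}$. As $R\geq0$ and $e\leq\gamma$ on the hull, we have $R>0$ and $g>0$. Let $V:=\int(E-e)^2\,d\nu$. From $f=\int(E-e)(\xi-v)\,d\nu$ and the Cauchy--Schwarz inequality we get $f\cdot R^{-1}f\leq V$. The probability measure $g^{-1}(\gamma-E)\nu$ has mean $\xi_0$, and the integral of $E$ with respect to it is $e-V/g$. Jensen's inequality gives the last condition in \eqref{eq:hull} with ``$\leq$''. Its left-hand side is strictly convex in $m$, so equality is impossible at an interior point.

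Conversely, \eqref{eq:hull} defines an open set, so it suffices to show that it implies $z\in K_{\gamma,p}^{co}$. Since $E(\xi_0)<e$, we have $\lambda:=g/(\gamma-E(\xi_0))\in(0,1)$. Define $z'$ by
\[
z=\lambda\zeta_p(\xi_0)+(1-\lambda)z'.
\]
The affine map $z\mapsto(\gamma-e,(\gamma+p)v-m)$ has the value $(g,g\xi_0)$ at $z$ and the value $\lambda^{-1}(g,g\xi_0)$ at $\zeta_p(\xi_0)$. Hence $e'=\gamma$ and $m'=(\gamma+p)v'$. Moreover,
\[
(1-\lambda)R'=R-\frac\lambda{1-\lambda}(\xi_0-v)\otimes(\xi_0-v)=R-\frac{f\otimes f}{g(e-E(\xi_0))},
\]
which is positive definite by \eqref{eq:hull}. Diagonalize $R'=\sum_ir_i\eta_i\otimes\eta_i$. The line $v'+\R\eta_i$ meets the sphere $\{E=\gamma\}$ in two points. The probability measure on these points with mean $v'$ has variance $2\gamma-|v'|^2=\tr R'$. Averaging with weights $r_i/\tr R'$ gives a measure on the sphere with mean $v'$ and covariance $R'$. It represents $(z',p)$, because $m'=(\gamma+p)v'$.
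\end{proof}

In particular the set $\cV_\gamma:=\{(z,p):z\in\operatorname{int}K_{\gamma,p}^{co}\}$ is open.

\subsection{\texorpdfstring{Bounds in $L^q$}{Bounds in Lq}}

\begin{lemma}\label{lem:cost}
Let $(z,p)\in Z\times\R$ satisfy $R>0$ and \eqref{eq:flux} with a number $L$.
\begin{enumerate}
\item[(i)] If $q=\infty$, then $(z,p)\in\cV_\gamma$ for all $\gamma\geq8L^2+9e$.
\item[(ii)] If $q<\infty$, then $(z,p)$ is represented by a measure $\nu$ with $\int|\xi|^q\,d\nu\leq C(d,q)(e^{q/2}+L^{q-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau:=\tr R\leq2e$.

(i) We have $|f|\leq L\tau$, $f\cdot R^{-1}f\leq L^2\tau$ and $g=\gamma-e\geq8(L^2+e)$. Therefore
\[
\frac{|f|^2}{2g^2}+\frac{f\cdot R^{-1}f-v\cdot f}g\leq\tau\Big(\frac{L^2e}{g^2}+\frac{L^2}g+\frac{L\sqrt{2e}}g\Big)<\frac\tau2,
\]
which is the last condition in \eqref{eq:hull}.

(ii) It suffices to bound $\int|\xi-v|^q\,d\nu$. If $q\geq4$, apply (i) with $L':=L\tau^{-1/(q-2)}$ and $\gamma=8L'^2+9e$. The resulting measure satisfies
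\[
\int|\xi-v|^q\,d\nu\leq(8\gamma)^{(q-2)/2}\tau\leq C(L^{q-2}+e^{q/2}).
\]
If $q<4$, write $R=\sum_ir_i\eta_i\otimes\eta_i$ and $\kappa_i:=(f-Rv)\cdot\eta_i$. Let $X_i$ be the random variable of mean zero whose values are the two roots of $X^2-(2\kappa_i/r_i)X-d\,r_i$. Its second and third moments are $d\,r_i$ and $2d\,\kappa_i$. By \eqref{eq:third} the average $\nu$ of the laws of $v+X_i\eta_i$, $i=1,\dots,d$, represents $(z,p)$. Since $|X_i|\leq2Lr_i^{a-1}+C\sqrt e$ and $(a-1)(q-2)=-1$, we obtain
\[
\int|\xi-v|^q\,d\nu\leq\sum_ir_i\big(2Lr_i^{a-1}+C\sqrt e\big)^{q-2}\leq C(L^{q-2}+e^{q/2}).\qedhere
\]
\end{proof}

\subsection{Conclusion}

Fix a finite $q$. For $(z,p)\in\cV_\gamma$ let $G_\gamma(z,p)$ be the infimum of $\int|\xi|^q\,d\nu$ over all representing measures supported in $\{\frac12|\xi|^2\leq\gamma\}$. It is a bounded convex function of $(v,m-pv,U)$, hence continuous on $\cV_\gamma$, and it decreases with $\gamma$.

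\begin{lemma}\label{lem:cube}
Let $O$ be an open cube, let $(z,p):\overline O\to\cV_\gamma$ be continuous and let $\delta>0$. There is a perturbation $\tilde z$ in $O$ such that $z+\tilde z\in K_{\gamma,p}$ a.e.\ in $O$ and $\int_O|v+\tilde v|^q\leq\int_OG_\gamma(z,p)+\delta$.
\end{lemma}

\begin{proof}
We first claim that for each $\delta'>0$ there is a continuous $z'$ with $(z',p)\in\cV_\gamma$ on $\overline O$, such that $z'-z$ is a perturbation in $O$ and
\begin{equation}\label{eq:step}
\int_O\tr R'\leq\delta',\quad\int_O|v'-v|^2\leq\int_O\tr R+\delta',\quad\int_O|v'|^q\leq\int_OG_\gamma(z,p)+\delta'.
\end{equation}
For $\theta\in(0,1)$ the points $(\theta z(y)+(1-\theta)\zeta,p(y))$ with $y\in\overline O$, $\zeta\in K^{co}_{\gamma,p(y)}$ form a compact subset of $\cV_\gamma$. Divide $O$ into small cubes $O^i$ with centres $y_i$, and choose almost optimal measures $\nu_i$ for $G_\gamma(z(y_i),p(y_i))$. Let $\tilde z_i$ be given by Lemma \ref{lem:lam} on $O^i$, and put $z':=z+(1-\theta)\sum_i\tilde z_i$. On $O^i$,
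\[
z'=\big(z-z(y_i)\big)+\theta z(y_i)+(1-\theta)\big(z(y_i)+\tilde z_i\big).
\]
So $(z',p)\in\cV_\gamma$ if the cubes and $\varepsilon$ are small in terms of $\theta$. Up to errors which vanish with these parameters, the three left-hand sides in \eqref{eq:step} equal
\[
0,\qquad\sum_i|O^i|\tr R(y_i),\qquad\sum_i|O^i|\int|\xi|^q\,d\nu_i.
\]
This proves the claim.

Starting from $z_0=z$, obtain $z_{j+1}$ from $z_j$ by the claim with tolerance $4^{-j}\delta'$. Then $v_j$ converges in $L^2(O)$ to some $v_\infty$ with $\|v_\infty-v_1\|_2\leq C\sqrt{\delta'}$, and $R_j\to0$ in $L^1$. On $K^{co}_{\gamma,p}$ there holds
\[
|f|=\Big|\int\tfrac12(|\xi|^2-|v|^2)(\xi-v)\,d\nu\Big|\leq\sqrt{2\gamma}\,\tr R,
\]
so $f_j\to0$ in $L^1$ too. Hence the bounded sequence $z_j$ converges in $L^1$ to $\zeta_p(v_\infty)$. For small $\delta'$ the map $\tilde z:=\zeta_p(v_\infty)-z$, extended by zero, has the required properties.
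\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ci}]
Given $k$, cover $\sU$ up to a null set by countably many disjoint open cubes $O$ of diameter at most $1/k$ with $\overline O\subset\sU$.

If $q=\infty$, then \eqref{eq:flux} holds everywhere on $\sU$ with the constant $\|L\|_\infty$. By Lemma \ref{lem:cost}(i) we may apply Lemma \ref{lem:cube} on each cube with $\gamma=8\|L\|_\infty^2+9\|e\|_\infty$, ignoring its integral bound.

Let $q<\infty$. By compactness and Lemma \ref{lem:cost}(i), $(z,p)$ maps $\overline O$ into $\cV_\gamma$ for all large $\gamma$. By Lemma \ref{lem:cost}(ii) and dominated convergence,
\[
\lim_{\gamma\to\infty}\int_OG_\gamma(z,p)\leq C\int_O(e^{q/2}+L^{q-2}).
\]
The right-hand side is positive. Choosing $\gamma$ and $\delta$ depending on $O$, we get from Lemma \ref{lem:cube} a perturbation for which $\int_O|v+\tilde v|^q$ is at most twice this quantity.

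In both cases let $\tilde z_k$ be the sum of all these perturbations and let $v_k:=v+\tilde v_k$. Then $z+\tilde z_k=\zeta_p(v_k)$ a.e.\ in $Q$, and the stated bounds hold. In particular $(\tilde z_k)$ is bounded in $L^1(Q)$, and each sum converges in $L^1$. So $\tilde z_k$ solves \eqref{eq:hom} with zero initial values, and $v_k$ is a solution with the datum, pressure and dissipation of $z$. As $\tilde z_k$ has integral zero on each cube, it tends to $0$ in $\mathcal{D}'(Q)$. Finally, $(v_k)$ has no constant subsequence, because $R\not\equiv0$.
\end{proof}

\begin{remark}\label{rem:ci}
a) The proof gives $\frac12|v_k|^2\leq\gamma$ on $\sU$ whenever \eqref{eq:hull} holds there. Conversely, weak limits of solutions with pressure $p$ and $\frac12|v_k|^2\leq\gamma$ take values in the closure of the set \eqref{eq:hull}.

b) The proof does not use that the initial value of $e$ equals $\frac12|v_0|^2$.
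\end{remark}

\section{The characterization result}\label{sec:char}

Let $\bar q:=\min\{q/2,2\}$ and let $\bar q'$ be its dual exponent. On any measure space, H\"older's inequality gives for $|X|\leq g$
\begin{equation}\label{eq:holder}
\|X\|_{\bar q'}\leq\|g\|_q^{1-2a}\|X\|_2^{2a},\qquad\|gX\|_{\bar q}\leq\|g\|_q^{2-2b}\|X\|_2^{2b}.
\end{equation}
Note that $3-2a-2b=q/(q-2)$, which is read as $1$ for $q=\infty$.

\subsection{Necessity}\label{sec:nec}

Let $(v_k)$ generate $z$ in $L^q$, $3<q\leq\infty$. Clearly $e\in L^{q/2}$. Put
\[
w_k:=v_k-v,\quad g_k:=|v_k|+|v|,\quad A_k:=v_k\otimes v_k-v\otimes v,\quad\cT':=\tfrac12\tr+\cT.
\]
Then $|A_k|\leq g_k|w_k|$, and in $\mathcal{D}'(Q)$ we have $w_k\otimes w_k\to R$ and $(\frac12|v_k|^2+p_k)w_k\to f$. The function $\frac12|v_k|^2+p_k-\cT'A_k\in L^{3/2}$ does not depend on $k$, so also $(\cT'A_k)w_k\to f$.

Let $0\leq\phi\in\cC_c^\infty(Q)$. The commutator $[\phi^2,\cT']$ has order $-1$ in $x$, so $[\phi^2,\cT']A_k$ is bounded in $L^{3/2}_tW^{1,3/2}_x$. Since $\partial_tv_k$ is bounded in $L^{3/2}_tW^{-2,3/2}_x$, the Aubin--Lions lemma gives $w_k\to0$ in $L^3_tW^{-1,3}_x$. Therefore
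\[
\int_Q\phi^3f\cdot\eta=\lim_{k\to\infty}\int_Q\cT'(\phi^2A_k)\,\phi w_k\cdot\eta.
\]
As $\cT'$ is bounded on $L^{\bar q}$, we deduce from \eqref{eq:holder} that
\[
\Big|\int_Q\phi^3f\cdot\eta\Big|\leq C\limsup_{k\to\infty}\|\phi g_k\|_q^{q/(q-2)}\Big(\int_Q\phi^2R_\eta\Big)^a\Big(\int_Q\phi^2\tr R\Big)^b.
\]
For $q<\infty$ we may assume that $g_k^q$ converges weakly-$*$ to a finite measure $\lambda$. Letting $\phi$ increase to the indicator function of an open ball $B$, we find
\[
\Big|\int_Bf\cdot\eta\Big|\leq C\lambda(B)^{1/(q-2)}\Big(\int_BR_\eta\Big)^a\Big(\int_B\tr R\Big)^b.
\]
The exponents add up to one. Dividing by $|B|$ and shrinking $B$ gives \eqref{eq:flux}, where $L^{q-2}$ is a multiple of the density of the absolutely continuous part of $\lambda$. For $q=\infty$ we get in the same way $L=C\sup_k\|v_k\|_\infty$. This proves the ``only if'' parts of Theorem \ref{thm:main}.

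\subsection{Two smoothing lemmas}

For sufficiency we approximate $z$ by subsolutions to which Theorem \ref{thm:ci} applies. Mollification creates an extra flux, the covariance of $p$ and $v$, which must again obey \eqref{eq:flux}. Since the pressure is nonlocal, we need a kernel with heavy tails.

For $0<\ell\leq1$ let $P_\ell$ be the Poisson kernel of $\T^d$, that is, the periodization of $\omega_\ell(y)=c_d\ell(\ell^2+|y|^2)^{-(d+1)/2}$. We write $g_\ell:=P_\ell*g=\exp(-\ell|\nabla|)g$, which for $\ell=0$ is read as $g$. With $|y|$ the distance to $0$ in $\T^d$,
\begin{equation}\label{eq:lower}
P_\ell(y)\geq c\,\ell(\ell+|y|)^{-d-1}.
\end{equation}
Let $\Gamma_\ell:=-\nabla|\nabla|^{-1}P_\ell$, so that $\partial_\ell P_\ell=-\divv\Gamma_\ell$. Up to sign, $\Gamma_\ell*g$ is the Riesz transform of $g_\ell$. So convolution with $\Gamma_\ell$ is bounded on $L^r$, $1<r<\infty$, uniformly in $\ell$.

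\begin{lemma}\label{lem:poisson}
With constants depending only on $d$,
\begin{equation}\label{eq:kernel}
|\Gamma_\ell(y)|+|\nabla^2\Delta^{-1}P_\ell(y)|\leq\frac C{(\ell+|y|)^d},\qquad|\nabla\Delta^{-1}P_\ell(y)|\leq\frac C{(\ell+|y|)^{d-1}},
\end{equation}
and $\int|\Gamma_\ell|^2/P_\ell\leq C/\ell$. If $p=\cT A$ with $A\in L^{3/2}(\T^d)$, respectively $A\in L^2(\T^d)$, then for every $x$
\begin{equation}\label{eq:pressure}
|p_\ell(x)|\leq\frac C\ell\,|A|_\ell(x),\qquad\big(|p-p_\ell(x)|^2\big)_\ell(x)\leq C\big(|A|^2\big)_\ell(x).
\end{equation}
\end{lemma}

\begin{proof}
The kernels in \eqref{eq:kernel} arise from $P_\ell$ by smooth homogeneous multipliers of degree $-j$, $j\in\{0,1\}$. By Poisson summation, their Littlewood--Paley pieces at frequency $2^i$, $i\geq0$, are bounded by $C2^{i(d-j)}(1+2^i(\ell+|y|))^{-d-1}$. Summing over $i$ gives \eqref{eq:kernel}. Together with \eqref{eq:lower} this yields $|\Gamma_\ell|^2/P_\ell\leq C\ell^{-1}|y|^{1-d}$ and the first bound in \eqref{eq:pressure}.

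For the second bound regard $p$ and $A$ as periodic functions on $\R^d$. Let $M\geq2$ and $B_j:=B_{M^j\ell}(x)$, $j\geq0$. Let $p_{B_j}$, $\alpha_j^2$ and $\beta_j^2$ be the means over $B_j$ of $p$, $|p-p_{B_j}|^2$ and $|A|^2$. On $B_{j+1}$ the function $p$ is the sum of a harmonic function and of the whole-space pressure of $1_{B_{j+1}}A$. The $L^2$ norm of the latter is at most $\|A\|_{L^2(B_{j+1})}$. The interior gradient estimate for harmonic functions therefore gives
\[
\alpha_j^2\leq C_0M^{-2}\alpha_{j+1}^2+C_M\beta_{j+1}^2,\qquad C_0=C_0(d).
\]
Fix $M\geq2C_0$, multiply by $M^{-j}$ and sum. The $\alpha_j$ are bounded by periodicity, so the first term can be absorbed, and $\sum M^{-j}\alpha_j^2\leq C\sum M^{-j}\beta_j^2$.

Now $\omega_\ell(\cdot-x)$ is comparable to $\sum_jM^{-j}|B_j|^{-1}1_{B_j}$, and the mean of $|p-p_{B_0}|^2$ over $B_j$ is at most $C(\sum_{i\leq j}\alpha_i)^2$. By Young's convolution inequality for sequences,
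\[
\big(|p-p_{B_0}|^2\big)_\ell(x)\leq C\sum_jM^{-j}\Big(\sum_{i\leq j}\alpha_i\Big)^2\leq C\sum_jM^{-j}\alpha_j^2\leq C\big(|A|^2\big)_\ell(x).
\]
Replacing $p_{B_0}$ by the mean $p_\ell(x)$ only decreases the left-hand side.
\end{proof}

Once a subsolution is strict and smooth in space, smoothing in time is harmless. In the next lemma the initial value of $e$ may be arbitrary.

\begin{lemma}\label{lem:time}
Let $(z,p)$ be of class $q$, $3\leq q\leq\infty$, and let $I=(t_0,T)$ with $0\leq t_0<T$. On $\T^d\times I$ assume that $v$, $U$ and all their spatial derivatives are locally bounded, that $m\in L^1_{loc}(I;\cC^0(\T^d))$, and that $R\geq r(t)\id$ with a continuous $r:I\to(0,1]$. Then $z$ is an $L^1$ limit of subsolutions $\check z$ of class $q$ with the same initial values and equal to $z$ for $t<t_0$, such that $\check z,\check p$ are continuous and $\check R>0$ on $\T^d\times I$, and
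\[
\|\check e\|_{q/2}\leq C\|e\|_{q/2},\qquad\|\check L\|_{q-2}\leq C(1+\|L\|_{q-2}),\qquad C=C(q,T).
\]
\end{lemma}

\begin{proof}
Let $h\in\cC^\infty([0,T])$ be positive on $I$ and zero elsewhere, with $|\dot h|\leq\frac12$. Taking a sum of bump functions with small coefficients, we can make $h+|\dot h|$ smaller than any given positive continuous function on $I$. For a smooth probability density $\varrho$ supported in $(-1,1)$ put
\[
[g](t):=\int g(t+yh(t))\varrho(y)\,dy,\qquad[g]'(t):=\int g(t+yh(t))(1+y\dot h(t))\varrho(y)\,dy,
\]
and define
\[
\check v:=[v],\quad\check m:=[m]',\quad\check U:=[U]'+\tfrac2d([e]-[e]')\id,\quad\check p:=\cT\check U.
\]
The maps $t\mapsto t+yh(t)$ are increasing diffeomorphisms of $[0,T]$, we have $\partial_t[g]=[\partial_tg]'$, and $\check e=[e]$. Hence \eqref{eq:linear} holds with the same initial values and with nonpositive dissipation. The new fields are continuous on $\T^d\times I$, and $\check z\to z$ in $L^1$ as $\|h\|_{\cC^1}\to0$.

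By the momentum equation $v$ is locally Lipschitz on $\T^d\times I$. Hence $\check R-[R]$ and $\check f-[f]'$ are $O(h+|\dot h|)$, locally uniformly in $I$. Choose $h$ so that both have norm at most $r/4$ and $[r]\geq r/2$. Then $\check R\geq\frac12[R]\geq\frac r4\id$, and by H\"older's inequality
\[
|\check f\cdot\eta|\leq2[L^{q-2}]^{\frac1{q-2}}[R]_\eta^a(\tr[R])^b+\frac r4\leq\Big(4[L^{q-2}]^{\frac1{q-2}}+1\Big)\check R_\eta^a(\tr\check R)^b.
\]
For $q=\infty$ the average of $L$ is replaced by $\|L\|_\infty$. The bounds follow, since $[\,\cdot\,]$ has norm at most $2$ on every Lebesgue space.
\end{proof}

\subsection{\texorpdfstring{Sufficiency for finite $q$}{Sufficiency for finite q}}\label{sec:suff}

Let $3\leq q<\infty$ and let $(z,p)$ be of class $q$ with $f=0$ for $t<t_*$. For $q>3$ the latter follows from \eqref{eq:flux}. If $t_*=T$, then $v$ is itself a solution, so we assume $t_*<T$.

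The idea of restarting a subsolution, mixing it with the original one, and mollifying at a time-dependent scale is due to Demmel and Wiedemann \cite[Lemma 3]{DW}. In our setting a restart makes the energy density jump, and repairing the jump takes a flux concentrated at one instant. We therefore spread the restarts over sets of positive measure accumulating at $t_*$. The main work is to preserve \eqref{eq:flux}.

\medskip
\noindent\textbf{Step 1.} We construct the restarts.

\begin{lemma}\label{lem:restart}
For each $t_1\in(t_*,T)$ there are a compact set $F\subset(t_*,t_1)$ of regular times with $0<|F|\leq1$ and constants $c\in(0,1]$, $C>0$ with the following property. For $s\in F$ we have $\|e(s)\|_{q/2}\leq C$, and there is a solution $(z^s,p^s)$ of \eqref{eq:linear} on $\T^d\times[s,T]$, with zero dissipation and measurable in $s$, such that
\begin{gather*}
v^s(s)=v(s),\qquad\int e^s(x,t)\,dx=\int e(x,s)\,dx,\qquad e^s(x,t)\leq C(1+e(x,s)),\\
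R^s\geq c(1+e^s)\id,\qquad|p^s|\leq Ce^s,\qquad|m^s|\leq C.
\end{gather*}
\end{lemma}

\begin{proof}
By the definition of $t_*$ there are $\delta>0$ and a set $F\subset(t_*,t_1)$ of regular times, of positive measure, on which $\int\tr R(x,s)\,dx\geq\delta$ and $\|e(s)\|_{q/2}\leq1/\delta$. Let $\varepsilon>0$ be small. As $L^2$ is separable, we can shrink $F$ to a compact set with $0<|F|\leq1$ on which $\|v(s)-u\|_2\leq\varepsilon$, where $u=v(s_0)$ for a fixed $s_0$.

There is a smooth pair $(\bar u,\bar U)$ on $\T^d\times[0,T]$ which solves the first two equations of \eqref{eq:linear} and satisfies
\[
\bar U\geq\bar u\otimes\bar u,\qquad\int\tr\bar U\,dx\leq\|u\|_2^2,\qquad\|\bar u(0)-u\|_2\leq\varepsilon.
\]
Indeed, take Leray--Hopf solutions $u_\nu$ with datum $u$. Along a sequence $\nu\to0$ they converge in $\cC^0_{loc}([0,\infty);L^2_w)$, and $u_\nu\otimes u_\nu$ converges in the sense of measures. Mollify the limits in space, and then forward in time at a much smaller scale.

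With $w^s:=v(s)-\bar u(0)$, so that $\|w^s\|_2\leq2\varepsilon$, define
\begin{align*}
v^s(t)&:=\bar u(t-s)+w^s,\\
U^s(t)&:=\bar U(t-s)+\Big(\varepsilon|\bar u(t-s)|^2+(2+\varepsilon^{-1})|w^s|^2+c^s(t)\Big)\id.
\end{align*}
Here the number $c^s(t)$ is fixed by $\int e^s(x,t)\,dx=\int e(x,s)\,dx$. It is bounded above, and
\[
d\,c^s(t)\geq\delta+\|v(s)\|_2^2-(1+d\varepsilon)\|u\|_2^2-4d(2\varepsilon^2+\varepsilon)\geq\delta/2
\]
if $\varepsilon$ is small in terms of $d$, $\delta$ and $\|v_0\|_2$. Young's inequality gives $R^s\geq(c^s+|w^s|^2)\id$.

The momentum equation holds with $p^s:=\cT U^s$. Since $\cT(g\id)=\int g\,dx-g$, we have $e^s+|p^s|\leq C(1+|w^s|^2)$. Finally $\partial_te^s$ is a fixed smooth function of $(x,t-s)$ with spatial mean zero, so $m^s:=-\nabla\Delta^{-1}\partial_te^s$ is bounded. All assertions follow.
\end{proof}

These bounds imply $|f^s|\leq C(e^s)^{3/2}$. Hence $z^s$ satisfies \eqref{eq:flux} with a function $L^s$ such that $(L^s)^{q-2}=C(e^s)^{q/2}$.

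Applying the lemma repeatedly, we get disjoint sets $F_n$ with $\max F_n\to t_*$ and corresponding constants $c_n$. For small weights $\varepsilon_n>0$ with $\sum\varepsilon_n\leq\frac12$, to be chosen below, set
\[
\vartheta_n(t):=|F_n\cap(0,t)|,\qquad\theta_n:=\varepsilon_n\vartheta_n^{2q},\qquad\Theta:=\sum_n\theta_n,\qquad r:=\sum_nc_n\theta_n.
\]
The function $r\leq\frac12$ is continuous, nondecreasing, and positive exactly for $t>t_*$. From now on $C$ may depend on $(z,p)$, and $C_n$ also on $n$, but neither depends on the weights.

For $s\in\bigcup F_n$ let $j(\cdot,s):=\nabla\Delta^{-1}(e(s)-e^s(s))$, so that $\|j(s)\|_{q/2}\leq C_n$ on $F_n$. Define
\[
z^*(t):=(1-\Theta(t))z(t)+\int_0^tz^s(t)\,\dot\Theta(s)\,ds+\big(0,\dot\Theta(t)j(t),0\big),\qquad p^*:=\cT U^*.
\]
Then
\begin{equation}\label{eq:close}
\|z^*-z\|_1\leq\sum_nC_n\varepsilon_n,\qquad\|e^*\|_{q/2}\leq C+\sum_nC_n\varepsilon_n.
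\end{equation}
The field which equals $z$ before time $s$ and $z^s$ afterwards solves \eqref{eq:linear} with $1_{\{t<s\}}\mu-\divv j(s)\,\delta_{t=s}$ in place of $\mu$. Integrating against $\dot\Theta(s)\,ds$ and adding $(1-\Theta(T))z$, we see that $z^*$ solves \eqref{eq:linear} with the initial values of $z$ and with dissipation $(1-\Theta)\mu\leq0$.

\medskip
\noindent\textbf{Step 2.} We mollify in space at the scale
\[
\ell(t):=\Big(\kappa\int_0^t\sqrt{r(s)}\,ds\Big)^2,
\]
where $\kappa=\kappa(d,T)>0$ is small. Then $\ell\in\cC^1$, $\dot\ell^2=4\kappa^2r\ell$, $\ell\leq r$ and $\dot\ell\leq r$. Since $0\leq\dot\vartheta_n\leq1$, we have $\int_0^t\vartheta_n^q\geq\vartheta_n^{q+1}/(q+1)$, and so $\ell\geq C_n^{-1}\varepsilon_n\vartheta_n^{2q+2}$. For $t>t_*$ this gives
\begin{equation}\label{eq:weights}
\dot\theta_n\,r^{-a}\ell^{-b}\leq C_n\varepsilon_n^{\frac1{q-2}},\qquad\text{and if }q>4,\quad\theta_n^{1/2}\ell^{-b}\leq C_n\varepsilon_n^{\frac1{q-2}}.
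\end{equation}
Indeed, the remaining powers of $\vartheta_n\leq1$ have the positive exponents $\frac{2q}{q-2}-1-2b$ and $\frac{2q}{q-2}-2b$.

With $\ell=\ell(t)$ and $B(x,t):=\int v^*(x-y,t)\otimes\Gamma_\ell(y)\,dy$, set
\[
\hat v:=v^*_\ell,\qquad\hat m:=m^*_\ell+\dot\ell\,\Gamma_\ell*e^*,\qquad\hat U:=U^*_\ell+\dot\ell(B+B^T),\qquad\hat p:=p^*_\ell.
\]
For $t<t_*$ this means $\hat z=z$. As $v^*$ is divergence-free and $\Gamma_\ell$ is a gradient, we have $\divv B^T=0$ and $\tr B=0$. In particular $\hat e=e^*_\ell$. Now test the equations for $z^*$ with $\Psi_{\ell(t)}$, where $\Psi$ is a test function. Since $\partial_\ell P_\ell=-\divv\Gamma_\ell$ and $P_\ell\geq0$, it follows that $(\hat z,\hat p)$ solves \eqref{eq:linear} with the same initial values and with nonpositive dissipation.

Fix $(x,t)$ with $t>t_*$. For a quantity $X$ attached to a subsolution, such as $v$, $R$, $e$, $p$, $f$ or $L$, we regard
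\[
\av{\mathbf X}:=\int_{\T^d}\Big((1-\Theta(t))X(x-y,t)+\int_0^tX^s(x-y,t)\,\dot\Theta(s)\,ds\Big)P_\ell(y)\,dy
\]
as the expectation of a random variable $\mathbf X$. The underlying experiment picks $y$ with law $P_\ell$ and, independently, either $z$ or one of the $z^s$. It picks $z$ with probability at least $\frac12$. Let $\mathbf 1_n$ indicate the event $s\in F_n$, and put
\[
\mathbf w:=\mathbf v-\hat v(x,t),\qquad\mathbf u:=\dot\ell\,\frac{\Gamma_\ell(y)}{P_\ell(y)},\qquad S:=\av{\mathbf R+\mathbf w\otimes\mathbf w}\geq r\id.
\]
Then $\av{\mathbf w}=\av{\mathbf u}=0$. By Lemma \ref{lem:poisson}, $\av{|\mathbf u|^2}\leq C(d)\dot\ell^2/\ell\leq r/16$ for small $\kappa$. The definitions and the Cauchy--Schwarz inequality give
\begin{align}
\hat R&=S+\av{\mathbf w\otimes\mathbf u+\mathbf u\otimes\mathbf w}\geq\tfrac12S\geq\tfrac r2\id,\label{eq:Rhat}\\
\hat f&=\av{\mathbf f}+\av{(\mathbf e+\mathbf p)\mathbf w+\mathbf e\,\mathbf u}+\dot\Theta\,j_\ell=:f_1+f_2+f_3.\label{eq:fhat}
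\end{align}

\medskip
\noindent\textbf{Step 3.} We verify the flux condition. For vector fields on $Q_*:=\T^d\times(t_*,T)$ consider the norm
\[
\cN(g):=\Big\|\sup_{|\eta|=1}|g\cdot\eta|\,S_\eta^{-a}(\tr S)^{-b}\Big\|_{L^{q-2}(Q_*)}.
\]

\begin{lemma}\label{lem:flux}
There holds $\cN(\hat f)\leq C+\sum_nC_n\varepsilon_n^{1/(q-2)}$.
\end{lemma}

\begin{proof}
Let
\[
\mathbf k:=(\tr\mathbf R+|\mathbf w|^2)^{1/2},\qquad\mathbf g:=\sqrt{2\mathbf e}+|\mathbf p|^{1/2}+|\hat v|,\qquad H:=\av{\mathbf g^q}.
\]
Then $\mathbf k\leq\mathbf g$ and $\av{\mathbf k^2}=\tr S$. By Jensen's inequality, the $L^{q/2}$ bound for $\cT$, and Step 1,
\begin{equation}\label{eq:H}
\int_{Q_*}\big(H+\av{\mathbf L^{q-2}}\big)\leq C+\sum_nC_n\varepsilon_n,\qquad\int_{Q_*}\av{\mathbf 1_n\mathbf e^{q/2}}\leq C_n\varepsilon_n.
\end{equation}
For fixed $(x,t)$ we also use the positive semidefinite field
\[
A:=R(\cdot,t)+\big(v(\cdot,t)-\hat v(x,t)\big)\otimes\big(v(\cdot,t)-\hat v(x,t)\big).
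\]
Since $\divv v=0$, we have $p(\cdot,t)=\cT A$. Moreover $(\tr A)_\ell(x)\leq2\tr S$ and $(|A|^2)_\ell(x)\leq2\av{\mathbf k^4}$. Thus \eqref{eq:pressure} yields
\begin{equation}\label{eq:p}
|p_\ell(x)|\leq C\,\frac{\tr S}\ell,\qquad\big(|p-p_\ell(x)|^2\big)_\ell(x)\leq C\av{\mathbf k^4}.
\end{equation}

\emph{The term $f_1$.} H\"older's inequality gives $|f_1\cdot\eta|\leq\av{\mathbf L^{q-2}}^{1/(q-2)}S_\eta^a(\tr S)^b$, and \eqref{eq:H} applies.

\emph{The term $f_2$ for $q\leq4$.} Here $b=0$. By \eqref{eq:holder},
\[
|\av{(\mathbf e+\mathbf p)\mathbf w}\cdot\eta|\leq H^{2/q}H^{(1-2a)/q}S_\eta^a=H^{\frac1{q-2}}S_\eta^a.
\]
Further $\av{\mathbf e\,\mathbf u}=\dot\ell\,\Gamma_\ell*e^*$ and $\dot\ell\leq r\leq S_\eta^a$. As $q-2\leq q/2$, we get $\cN(\av{\mathbf e\,\mathbf u})\leq C\|e^*\|_{q/2}$.

\emph{The term $f_2$ for $q>4$.} Here $a=\frac12$. Since $\mathbf w$ and $\mathbf u$ are centred, $|f_2\cdot\eta|\leq(2D_e+D_p)S_\eta^{1/2}$, where
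\[
D_e^2:=\av{|\mathbf e-\tfrac12|\hat v|^2|^2},\qquad D_p^2:=\av{|\mathbf p-p_\ell(x)|^2}.
\]
We have $|\mathbf e-\frac12|\hat v|^2|=|\frac12\mathbf k^2+\mathbf w\cdot\hat v|\leq2\mathbf g\mathbf k$. So \eqref{eq:holder} gives
\[
D_e+\av{\mathbf k^4}^{1/2}\leq3H^{\frac1{q-2}}(\tr S)^b.
\]
By the second bound in \eqref{eq:p},
\[
D_p\leq C\av{\mathbf k^4}^{1/2}+\sum_n\av{\mathbf 1_n\mathbf p^2}^{1/2}+\sum_n\theta_n^{1/2}|p_\ell|.
\]
On the event $s\in F_n$, Lemma \ref{lem:restart} gives $|\mathbf p|\leq C_n\mathbf e$ and $\mathbf e\leq C_n\mathbf k^2$. Hence
\[
\av{\mathbf 1_n\mathbf p^2}^{1/2}\leq C_n\av{\mathbf 1_n\mathbf e^{2-2b}\mathbf k^{4b}}^{1/2}\leq C_n\av{\mathbf 1_n\mathbf e^{q/2}}^{\frac1{q-2}}(\tr S)^b.
\]
The first bound in \eqref{eq:p} and \eqref{eq:weights} give
\[
\theta_n^{1/2}|p_\ell|\leq C\theta_n^{1/2}\ell^{-b}|p_\ell|^{1-b}(\tr S)^b\leq C_n\varepsilon_n^{\frac1{q-2}}|p_\ell|^{1-b}(\tr S)^b.
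\]
Since $(1-b)(q-2)=q/2$ and $p\in L^{q/2}$, these estimates and \eqref{eq:H} bound $\cN(f_2)$ as claimed.

\emph{The term $f_3$.} Let $t\in F_n$. We have $|e(t)-e^t(t)|\leq C_n(1+e(t))$ and $e(\cdot,t)\leq\tr A+|\hat v(x,t)|^2$. By \eqref{eq:lower} and \eqref{eq:kernel}, the kernel $\nabla\Delta^{-1}P_\ell$ is bounded in $L^1$ uniformly in $\ell$, and pointwise by $CP_\ell/\ell$. Therefore
\[
|j_\ell(x,t)|\leq C_n\Big(1+|\hat v(x,t)|^2+\frac{\tr S}\ell\Big).
\]
Here $|\hat v(x,t)|^2\leq2\|v_0\|_2^2+2\int_{\T^d}\tr A\leq C+C\tr S/\ell$, because $P_\ell\geq c\ell$. Also $1\leq r/\ell\leq\tr S/\ell$. So $|j_\ell|\leq C_n\tr S/\ell$. With $S_\eta\geq r$ and \eqref{eq:weights} we obtain
\[
\dot\theta_n|j_\ell|\,S_\eta^{-a}(\tr S)^{-b}\leq C_n\dot\theta_nr^{-a}\ell^{-b}|j_\ell|^{1-b}\leq C_n\varepsilon_n^{\frac1{q-2}}|j_\ell|^{1-b}.
\]
As $(1-b)(q-2)\leq q/2$ and $\|j(t)\|_{q/2}\leq C_n$, we conclude that $\cN(f_3)\leq\sum_nC_n\varepsilon_n^{1/(q-2)}$.
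\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (iii)]
Necessity was shown in Section \ref{sec:nec}. Choose weights so small that all the series above converge, multiply them by $\varepsilon$, and let $\varepsilon\to0$. Then $\ell\to0$ in $\cC^1$, so $\hat z\to z$ in $L^1$ by \eqref{eq:close}. By \eqref{eq:close}, \eqref{eq:Rhat} and Lemma \ref{lem:flux}, the $\hat z$ are subsolutions of class $q$ with datum $v_0$, and $\|\hat e\|_{q/2}$, $\|\hat L\|_{q-2}$ stay bounded.

Since $U^*\in L^\infty_tL^1_x$ and $\ell>0$ for $t>t_*$, Lemma \ref{lem:time} applies to $\hat z$ with $t_0=t_*$. The resulting subsolutions satisfy the assumptions of Theorem \ref{thm:ci} with $\sU=\T^d\times(t_*,T)$. They are therefore generated by globally dissipative solutions with datum $v_0$ and with a common $L^q$ bound. Convergence in $\mathcal{D}'(Q)$ is metrizable on bounded subsets of $L^1$, so a diagonal sequence generates $z$.
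\end{proof}

\subsection{The bounded case and inviscid limits}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Only sufficiency remains. Let $z$ be of class $\infty$ and $M:=\|2e\|_\infty^{1/2}$. For a constant $\ell\in(0,1]$ set
\[
\hat z:=\big(v_\ell,\ m_\ell+\tfrac{d\ell}2v_\ell,\ U_\ell+\ell\id\big),\qquad\hat p:=p_\ell.
\]
This solves \eqref{eq:linear} with nonpositive dissipation, although with different initial values. In the notation of Section \ref{sec:suff}, with $\Theta=0$ and $\mathbf u=0$, we have $\hat R=S+\ell\id$ and $\hat f=\av{\mathbf f}+\av{(\mathbf e+\mathbf p)\mathbf w}$. Now $\mathbf k\leq2M$, so the identity for $\mathbf e-\frac12|\hat v|^2$ and \eqref{eq:p} give $D_e+D_p\leq CM(\tr S)^{1/2}$. Thus \eqref{eq:flux} holds for $\hat z$ with the constant $\|L\|_\infty+CM$, independently of $\ell$.

Apply Lemma \ref{lem:time} with $t_0=0$, then Theorem \ref{thm:ci} with Remark \ref{rem:ci}b), and let $\ell\to0$. We obtain uniformly bounded $v_k$ which satisfy \eqref{eq:lei} and the differential equations in \eqref{eq:euler} on the open set $Q$, with $\zeta_{p_k}(v_k)\to z$ in $\mathcal{D}'(Q)$.

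It remains to arrange the initial data. For $h\in(0,T)$ the energy inequality for $z$ gives
\[
\lim_{k\to\infty}\frac1h\int_0^h\|v_k(t)-v_0\|_2^2\,dt\leq\frac2h\int_0^h\int_{\T^d}(v_0-v)\cdot v_0\,dx\,dt,
\]
and the right-hand side tends to $0$ with $h$. So along a subsequence there are regular times $s_k\to0$ of $v_k$ with $v_k(s_k)\to v_0$ in $L^2$. Put $\lambda_k:=1-s_k/T$. The fields $\lambda_kv_k(x,s_k+\lambda_kt)$ are globally dissipative solutions on $Q$ with data $\lambda_kv_k(s_k)\to v_0$. They still generate $z$, since the changes of variables tend to the identity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:visc}]
The fields $v_\nu\otimes v_\nu$ and the pressures $p_\nu=\cT(v_\nu\otimes v_\nu)$ are bounded in $L^{q/2}$, and the fluxes $(\frac12|v_\nu|^2+p_\nu)v_\nu$ are bounded in $L^{q/3}$. The terms $\nu\Delta v_\nu$ and $\nu\Delta|v_\nu|^2$ vanish in the limit. So along a subsequence $(\zeta_{p_\nu}(v_\nu),p_\nu)$ converges weakly to a subsolution with datum $v_0$. Apart from the $L^q$ bound, Section \ref{sec:nec} used only the formula for the pressure and a bound for the time derivative in $L^{3/2}_tW^{-2,3/2}_x$. Both hold here. The limit is therefore of class $q$, and Theorem \ref{thm:main}(i) applies.
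\end{proof}

\end{document}
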